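# A short proof of the local limit and the limit shape for the 3×3-periodic hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Horssen and Kuijlaars recently found the local limit of the correlation kernel, and the limit shape, in the rough phase of a 3×3-periodic lozenge tiling model of the regular hexagon. Their proof rests on an equilibrium problem on the spectral curve and a Deift–Zhou analysis of a 6×6 Riemann–Hilbert problem. We prove both theorems at full strength without these tools. The double integral in the kernel is a residue of one term of a three-term identity on the spectral curve. The three terms glue to one scalar function on a double cover, and Cauchy's formula bounds that function.

## 1. The theorems

### The model

Let $a_{j,k},b_{j,k}>0$ be 3-periodic in both indices. As in [HK], assume that
$$\prod_{j=0}^2a_{j,k}=\prod_{j=0}^2b_{j,k+j}=1\quad\text{for all }k,\qquad \prod_{k=0}^2a_{j,k}=\prod_{k=0}^2b_{j,k}\quad\text{for all }j,$$
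and that $a_{0,0}b_{1,0}\ne a_{1,1}b_{0,0}$ or $a_{0,1}b_{1,1}\ne a_{1,2}b_{0,1}$.

A tiling of the regular hexagon of side $3N$ is a system of non-intersecting paths from $(0,k)$ to $(6N,3N+k)$, $0\le k<3N$. The steps from $(j,k)$ to $(j+1,k)$ and to $(j+1,k+1)$ have weights $a_{j,k}$ and $b_{j,k}$. A tiling has probability proportional to the product of its step weights. The height $h_N(x,y)$ is the number of paths passing strictly below $(x,y)$. Put
$$T_j(z)=\begin{pmatrix}a_{j,0}&b_{j,0}&0\\0&a_{j,1}&b_{j,1}\\b_{j,2}z&0&a_{j,2}\end{pmatrix},\qquad T_{0,j}=T_0\cdots T_{j-1},\qquad W=T_0T_1T_2 .$$
Multiplying out shows that $W$ has degree one in $z$.

We quote two facts about the model. Both are part of the setup of the theorems, and neither is asymptotic.

**Fact A** ([DK, Lemma 4.6 and Theorem 4.7]). The block matrix $\mathsf M=\big(\frac1{2\pi i}\oint z^{j+k-2N}W(z)^{2N}dz\big)_{j,k=0}^{N-1}$ is invertible. Put
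$$R_N(z_2,z_1)=\sum_{j,k=0}^{N-1}z_2^j\,(\mathsf M^{-1})_{jk}\,z_1^k .$$
The vertices on the paths form a determinantal process. Write $v_i=(3x_i+j_i,\,3y_i+k_i)$ with $j_i,k_i\in\{0,1,2\}$. The kernel $K_N(v_1,v_2)$ is the $(k_2,k_1)$ entry of
$$\begin{aligned}&-\frac{\mathbf 1_{3x_1+j_1>3x_2+j_2}}{2\pi i}\oint T_{0,j_2}^{-1}W^{x_1-x_2}T_{0,j_1}\frac{dz}{z^{y_1-y_2+1}}\\&+\frac1{(2\pi i)^2}\oint\!\!\oint T_{0,j_2}^{-1}(z_2)\frac{W(z_2)^{2N-x_2}}{z_2^{2N-y_2}}R_N(z_2,z_1)\frac{W(z_1)^{x_1}}{z_1^{y_1+1}}T_{0,j_1}(z_1)\,dz_1dz_2 .\end{aligned}\tag{1}$$
The contours are circles around $0$. By [DK, Proposition 4.9], this $R_N$ is the one that [HK] expresses through a Riemann–Hilbert problem.

**Fact B** ([K, Lemma 2.1 and §2.2]). For some $\beta>0$,
$$P(z,\lambda):=\det(\lambda-W(z))=(\lambda-z-1)^3-27(1+\beta)\lambda z .$$
This smooth cubic is a rectangular torus $\mathcal R=\mathbb C/(3\mathbb Z+2it\mathbb Z)$ with $t>0$. In its coordinate $u$, complex conjugation is $u\mapsto\bar u$. The points $P_\infty=(\infty,\infty)$, $P_1=(-1,0)$, $P_0=(0,1)$ are $u=-1,0,1$.

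(The torus coordinate of [HK, K] is $\frac12+\frac u3$.) From the equation, $z$ and $\lambda$ have triple poles at $u=-1$, and triple zeros at $u=1$ and $u=0$ respectively. Let $\Pi(u)$ be the spectral projection of $W(z(u))$ for the eigenvalue $\lambda(u)$.

### The rough phase

On the double cover $\widehat{\mathcal R}=\mathbb C/(6\mathbb Z+2it\mathbb Z)$, let $\omega$ be the differential with imaginary periods whose only poles are simple poles at the integers $k$, with residues $3(-1)^k$. Put
$$\omega_\xi=\omega-\xi_1\,d\log\lambda+\xi_2\,d\log z,$$
$$\mathcal H=\{\xi\in\mathbb R^2:|\xi_1|,|\xi_2|,|\xi_1-\xi_2|<1\},\qquad\Sigma=\{0<\operatorname{Im}u<t\}.$$
The *rough phase* $\mathfrak L$ is the set of $\xi\in\overline{\mathcal H}$ for which $\omega_\xi$ has a zero $s\in\Sigma$. Section 3 shows that $s$ is unique modulo 6.

For $k\in\mathbb Z$, let $\gamma_k$ be a conjugation-symmetric path from $\bar s$ to $s$ in $|\operatorname{Im}u|<t$ that meets $\mathbb R$ once, in $(k,k+1)$. Consider a differential on $\mathcal R$ with poles only at integers. Its integral over $\gamma_k$ depends only on $k$ and $s$ modulo 3, because its integrals over $[s,s+3]$ and $[\bar s,\bar s+3]$ agree. The same holds modulo 6 on $\widehat{\mathcal R}$. In the notation of [HK], $\gamma_s^\le=\gamma_1$, $\gamma_s^>$ is $\gamma_0$ or $\gamma_{-1}$, and $\gamma_s=\gamma_{-2}$.

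Throughout, $\xi_N=(\xi_{1,N},\xi_{2,N})\in\mathcal H\cap N^{-1}\mathbb Z^2$ and $o_N=3N(1+\xi_{1,N},\,1+\xi_{2,N})$.

**Theorem 1** (local limit; [HK, Theorem 3.9]). *Let $\xi_N\to\xi\in\mathfrak L$, and fix $v_1,v_2$, written as in Fact A. Then*
$$K_N(o_N+v_1,o_N+v_2)\longrightarrow\left[\frac1{2\pi i}\int_\gamma\frac{\lambda^{x_1-x_2}}{z^{y_1-y_2}}\,T_{0,j_2}^{-1}\,\Pi\,T_{0,j_1}\frac{dz}z\right]_{k_2,k_1}.$$
*Here $\gamma=\gamma_1$ if $3x_1+j_1\le3x_2+j_2$. Otherwise $\gamma$ is either of $\gamma_0,\gamma_{-1}$.*

**Theorem 2** (limit shape; [HK, Theorem 3.7]).

*(a) With $|z_1|=1$ and $|z_2|=1-\delta$ for any $\delta\in(0,1)$,*
$$\mathbb E\,h_N(o_N)=3N-\operatorname{Tr}\frac1{(2\pi i)^2}\oint\!\!\oint\frac{W(z_2)^{N(1-\xi_{1,N})}}{z_2^{N(1-\xi_{2,N})}}R_N(z_2,z_1)\frac{W(z_1)^{N(1+\xi_{1,N})}}{z_1^{N(1+\xi_{2,N})}}\frac{dz_1dz_2}{z_1-z_2}.$$

*(b) If $\xi_N\to\xi\in\mathfrak L$ and $v$ is fixed, then $N^{-1}\mathbb E\,h_N(o_N+v)\to H(\xi):=\frac1{2\pi i}\int_{\gamma_{-2}}\omega_\xi$. Moreover,*
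$$\nabla H=\frac1{2\pi i}\left(-\int_{\gamma_{-2}}d\log\lambda,\ \int_{\gamma_{-2}}d\log z\right).\tag{2}$$

In (a), the arguments of $R_N$ are ordered as in the proof in [HK]. The statement there has them interchanged.

## 2. Previous work and what is new

Theorems 1 and 2 are the main results of van Horssen and Kuijlaars [HK]. To my knowledge, theirs is the only proof of Theorem 1. It has two parts.

1. The 54-page paper [K] solves an equilibrium problem on $\mathcal R$. It then analyses a 6×6 Riemann–Hilbert problem using $g$-functions, lenses and a global parametrix.
2. The paper [HK] carries the first transformations of that analysis into the double integral and classifies the critical level sets. It treats $\xi_1>0$, $\xi_1<0$ and $\xi_1=0$ in turn. Theorem 2 needs a further analysis with a double pole.

Bobenko and Bobenko [BoB] obtained hexagon limit shapes on a double cover by a variational method, which does not give the kernel. Local limits are also known for uniform lozenge tilings [A], periodic Aztec diamonds [BB] and astroidal zig-zag graphs [BBG]. Those results do not cover this model.

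**What is new is the proof.** It uses no result of [HK], and nothing from [K] beyond Fact B.

- A three-term polynomial identity and one scalar Cauchy estimate replace the equilibrium problem and the whole matrix Riemann–Hilbert analysis (§§4–5).
- The contours come from the sign of the action on a few vertical lines (§3). One argument covers all of $\mathfrak L$, including $\xi_1=0$.
- The limit shape follows from the same limit as the kernel, with no further steepest descent (§6).

The results of [HK] on the geometry of the arctic curves are neither needed nor reproved.

Several ideas are borrowed. The double cover is from [BoB, HK]. The sixfold symmetry, and the use of the signs of the action on vertical cycles, are from [HK]. Eigenvectors were used to make matrix orthogonality scalar in [C, Be]. Obtaining a bulk limit from two contours that cross at a saddle is the method of [OR]. The three-term identity was suggested by the link between lozenge tilings and syzygies [CN]. Our estimate resembles the one for Szegő polynomials with analytic weights [MMS].

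## 3. The action and its contours

Write $L_x=\{\operatorname{Re}u=x\}$. For $d=2,3$, put $q=e^{-4\pi t/d}$ and
$$\theta_d(u)=\sin\frac{\pi u}d\prod_{n\ge1}(1-q^ne^{2\pi iu/d})(1-q^ne^{-2\pi iu/d}).$$
This function has simple zeros on $d\mathbb Z+2it\mathbb Z$, and
$$\theta_d(u+d)=-\theta_d(u),\qquad\theta_d(u+2it)=-q^{-1/2}e^{-2\pi iu/d}\theta_d(u).$$
Inspecting each factor gives the following monotonicity.

**(M)** For fixed $\operatorname{Im}u$, the modulus $|\theta_d(u)|$ is a strictly increasing function of $\operatorname{dist}(\operatorname{Re}u,d\mathbb Z)$.

Let $F(u)=\theta_2(u)^3/\theta_2(u-1)^3$. It has triple zeros at the even integers and triple poles at the odd integers, and
$$F(u+1)=-1/F(u),\qquad F(u+2it)=-F(u).\tag{3}$$
Hence $\omega=d\log F$. By (M), $|F|<1$ on $L_x$ for even $x$, and $|F|=1$ on $L_x$ for $x\in\frac12+\mathbb Z$.

Up to constant factors, $z=\theta_3(u-1)^3/\theta_3(u+1)^3$ and $\lambda=\theta_3(u)^3/\theta_3(u+1)^3$. With indices modulo 3, put
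$$(m_{-1},m_0,m_1)=(\xi_1-\xi_2,\,-\xi_1,\,\xi_2).$$
These numbers sum to zero, and $\mathcal H$ is given by $|m_k|<1$. The zeros of $\omega_\xi$ in $\Sigma$ are the critical points of
$$U(u)=U_\xi(u)=\log|F(u)|+3\sum_{k=-1}^1m_k\log|\theta_3(u-k)| .$$

The function $U$ is harmonic on $\widehat{\mathcal R}$ away from the integers, and it is symmetric about both edges of $\Sigma$. Near an integer $k$ it equals $3((-1)^k+m_k)\log|u-k|$ plus a harmonic function. Call $k$ a *peak* if $U(k)=+\infty$ and a *pit* if $U(k)=-\infty$. For $\xi\in\overline{\mathcal H}$, peaks are odd and pits are even.

By (3), the translation $u\mapsto u+2$ permutes the $m_k$ cyclically, and
$$U_{-\xi}(u+3)=-U_\xi(u).\tag{4}$$
Two of the $m_k$ are nonnegative, or two are nonpositive. So these symmetries reduce every $\xi$ to the case $m_{\pm1}\ge0$.

On $L_k$ and on $L_{k+3/2}$ we have $|\theta_3(u-k-1)|=|\theta_3(u-k+1)|$. On these lines, therefore,
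$$U-\log|F|=3m_k\log\left|\frac{\theta_3(u-k)}{\theta_3(u-k-1)}\right|.$$
By (M), the last logarithm is negative on $L_k$ and positive on $L_{k+3/2}$. Thus, if $m_{\pm1}\ge0$,
$$U<0\ \text{ on }L_{\pm2},\qquad U\ge0\ \text{ on }L_x\text{ for }x\equiv\pm\tfrac12\pmod 3.\tag{5}$$

**Lemma 3.** *Let $\xi\in\overline{\mathcal H}$ have $m_{\pm1}\ge0$. Let $s\in\Sigma$ be a zero of $\omega_\xi$, and put $c=U(s)$. Then $\xi\in\mathcal H$, $c\ge0$, and $s$ is a simple zero, unique modulo 6. After translating $s$ by a multiple of 6, the following hold.*

1. *For $r<1$ close to 1, there are simple polygonal arcs from $s$ to $-r$ and to $r$ on which $U>c$ except at $s$.*
2. *There is a simple polygonal arc through $s$, from a point of $(-r,r)\setminus\{0\}$ to the line $\operatorname{Im}u=t$, on which $U<c$ except at $s$.*
3. *The set $\{u\in\Sigma:2<\operatorname{Re}u<4,\ U(u)>c\}$ is connected and contains a half-disc around $3$.*

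*The arcs lie in $|\operatorname{Re}u|<2$ and, apart from their ends, in $\Sigma$.*

*Proof.* Call the components of $\Sigma\cap\{U>c\}$ *hills* and those of $\Sigma\cap\{U<c\}$ *valleys*. We use two consequences of the maximum principle.

(a) *A bounded hill contains a half-disc around a peak, and a bounded valley contains one around a pit.* Indeed, take a point where $U$ is largest on the closure of the hill. The hill contains all nearby points of $\Sigma$. By reflection in the edges of $\Sigma$, the point is a local maximum of $U$, so it is a peak. Valleys are treated in the same way.

(b) *The sectors at $s$ all lie in different hills and valleys.* Here, if $s$ is a zero of order $n-1$, there are $n\ge2$ ascending sectors alternating with $n$ descending ones. Suppose two descending sectors lay in one valley. Then a Jordan curve in $\Sigma\cap\{U\le c\}$ through $s$ would enclose points with $U>c$, which is impossible. Ascending sectors are treated in the same way.

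Suppose $c<0$. By (5), the valleys at $s$ are confined between two consecutive lines $L_x$ with $x\equiv\pm\frac12\pmod3$. Such a strip contains at most one even integer. This contradicts (a) and (b), so $c\ge0$.

By (5), every hill is now confined, modulo 6, to $2<\operatorname{Re}u<4$ or to $|\operatorname{Re}u|<2$. The first strip has the single peak $3$. This gives assertion 3, and shows that $s$ lies in the second strip. The only possible peaks there are $\pm1$. So $n=2$, and the two hills at $s$ contain half-discs around $-1$ and $1$. This gives assertion 1.

The two arcs and $[-r,r]$ form a Jordan curve that encloses one of the two valleys at $s$. By (a), $0$ is a pit and this valley contains a half-disc around it. In particular $m_1+m_{-1}=-m_0<1$, so $\xi\in\mathcal H$.

The other valley cannot also contain a half-disc around $0$. By (a), it therefore meets $L_2$ or $L_{-2}$. Follow it from $s$ until just before it first reaches one of these lines. Then run alongside that line, where $U<c$, up to $\operatorname{Im}u=t$. Erasing loops and adding an arc in the first valley gives assertion 2.

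Finally, let $s,s'$ be zeros in $|\operatorname{Re}u|<2$ with $U(s')\ge U(s)$. The arcs of assertion 1 for $s'$ must meet the arc of assertion 2 for $s$. At a meeting point $U(s')\le U\le U(s)$, so that point equals both $s$ and $s'$. ∎

By the symmetries, $\mathfrak L\subset\mathcal H$, and for every $\xi\in\mathfrak L$ the zero $s$ is simple and unique modulo 6. Hence $\mathfrak L$ is open and $s$ depends smoothly on $\xi$.

## 4. A three-term identity

For integers $a,b$, put
$$J_N^{a,b}(\xi_N)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{W(z_2)^{N(1-\xi_{1,N})}}{z_2^{N(1-\xi_{2,N})}}R_N(z_2,z_1)\frac{W(z_1)^{N(1+\xi_{1,N})+a}}{z_1^{N(1+\xi_{2,N})+b}}\,dz_1dz_2 .$$
Both theorems follow from one limit.

**Proposition 4.** *If $\xi_N\to\xi\in\mathfrak L$ and $a,b$ are fixed, then*
$$J_N^{a,b}(\xi_N)\to\frac1{2\pi i}\int_{\gamma_1}\lambda^az^{-b}\,\Pi\,dz .$$

The proof occupies this section and the next. It uses only that $W$ is real, has degree one, has characteristic polynomial $P$, and has invertible $\mathsf M$. These properties also hold for $W^{\mathsf T}$.

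Transposing $J_N^{a,b}(\xi_N)$ gives the same integral for $W^{\mathsf T}$ at the point $-\xi_N-(a,b)/N$. By (4), replacing $\xi$ by $-\xi$ leaves $s$ unchanged modulo 3. **We may therefore assume that two of the $m_k$ are nonnegative at $\xi$.** No such condition is imposed on $\xi_N$.

Say that a function $f$ has *multipliers* $(\epsilon,\mu)$ if $f(u+3)=\epsilon f(u)$ and $f(u+2it)=\mu f(u)$.

**Lemma 5.** *We have $\Pi\,dz=\mathbf r\,\mathbf l\,du$, where the column $\mathbf r$ and the row $\mathbf l$ are meromorphic, with poles only at $u\equiv-1$. The pole of $\mathbf r$ has order at most 3. The multipliers of $\mathbf r$ are $(\pm1,\mu)$ with $|\mu|=1$, and those of $\mathbf l$ are their reciprocals.*

*Proof.* We have $\Pi=\operatorname{adj}(\lambda-W)/P_\lambda$. On a smooth cubic, $dz/P_\lambda$ is a constant multiple of $du$. So the rank-one matrix $\Pi\,dz/du$ is a polynomial of degree at most two in $(z,\lambda)$. Its only pole is at $-1$, of order at most 6.

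Take a nonzero column of this matrix. For each common zero $u_0\not\equiv-1$ of its entries, counted with multiplicity, multiply it by $\theta_3(u+1)/\theta_3(u-u_0)$. Then multiply by an exponential $e^{\kappa u}$ that makes both multipliers unimodular. The result $\mathbf r$ is holomorphic and nonzero away from $-1$. Hence $\Pi\,dz/du=\mathbf r\,\mathbf l$, with $\mathbf l$ holomorphic away from $-1$. The two pole orders add up to at most 6.

The entries of $\mathbf l$ are linearly independent, because its values over a generic $z$ form a basis of left eigenvectors. By Riemann–Roch, the functions with given multipliers and at most a double pole at one point form a space of dimension 2. So the pole of $\mathbf l$ has order at least 3, and that of $\mathbf r$ has order at most 3.

Since $W$ is real, $\overline{\mathbf r(\bar u)}$ is a scalar multiple of $\mathbf r(u)$. The scalar is entire with doubly periodic modulus, hence constant. So the first multiplier of $\mathbf r$ is real. ∎

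The matrix polynomial $Q=W^{N(1-\xi_{1,N})}z^{N(1+\xi_{2,N})}$ has degree less than $3N$, because $\xi_N\in\mathcal H$. Put
$$p_0(z)=\frac1{2\pi i}\oint Q(z_2)\,z_2^{-2N}R_N(z_2,z)\,dz_2 .$$
The definition of $R_N$ gives $\oint(Q-p_0W^{2N})z^{j-2N}dz=0$ for $0\le j<N$. So $Q-p_0W^{2N}$ has no terms $z^N,\dots,z^{2N-1}$. In other words,
$$Q=p_{-1}+p_0W^{2N}+p_1z^{2N},\qquad\deg p_k<N .$$
Multiply on the right by $(\lambda z)^{-N}\mathbf r$, and put $E_N=\lambda^{-N\xi_{1,N}}z^{N\xi_{2,N}}$. This gives
$$E_N\mathbf r=(\lambda z)^{-N}p_{-1}\mathbf r+(\lambda/z)^Np_0\mathbf r+(z/\lambda)^Np_1\mathbf r .\tag{6}$$
Each $p_k\mathbf r$ has a pole only at $-1$, of order at most $3N$.

Fix an entry of $J_N^{a,b}$. Its row index selects a component $\phi$ of $\mathbf r$, and components $f_{-1},f_0,f_1$ of the three terms on the right of (6). Its column index selects a component $\phi^*$ of $\lambda^az^{-b}\mathbf l$. Put $\psi=\phi E_N$ and $\psi^*=\phi^*/E_N$. With indices modulo 3, these functions have the following properties.

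* **(P1)** $\psi=f_{-1}+f_0+f_1$. The function $f_k$ has a zero of order at least $3N$ at $k$, and poles of order at most $3N$ at $k\pm1$.
* **(P2)** $\phi$ and the $f_k$ have the same multipliers $(\pm1,\mu)$, with $|\mu|=1$, and $\phi^*$ has their reciprocals. All poles are at integers modulo $2it$.
* **(P3)** $\phi$ and $\phi^*$ do not depend on $N$. The function $E_N$ is meromorphic on $\mathcal R$, and $|F^NE_N|$ is a constant multiple of $\exp(NU_{\xi_N})$.

The order of $f_k\psi^*$ at $k$ is at least $3N(1-m_k(\xi_N))-O(1)$. So for large $N$ this elliptic function is regular at $k$, and we can define
$$\rho_k=\operatorname{Res}_{k+1}f_k\psi^*=-\operatorname{Res}_{k-1}f_k\psi^*,\qquad I_k=\frac1{2\pi i}\int_{\gamma_{k+1}}\phi\phi^*\,du .$$

By the definition of $p_0$,
$$J_N^{a,b}=\frac1{2\pi i}\oint p_0\,W^{N(1+\xi_{1,N})+a}z^{-N(1+\xi_{2,N})-b}\,dz .$$
The matrix $W^n$ is the sum of $\lambda^n\Pi$ over the three points above $z$. A small circle around $z=0$ lifts to one loop around $u=1$. So our entry of $J_N^{a,b}$ equals $\rho_0$, and Proposition 4 says that $\rho_0\to I_0$.

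Next, (P1) and the residue theorem give
$$\rho_{k-1}-\rho_{k+1}=\operatorname{Res}_k(f_{k-1}+f_{k+1})\psi^*=\operatorname{Res}_k\phi\phi^*=I_{k-1}-I_{k+1}.$$
Thus $\rho_k-I_k$ does not depend on $k$. The translation $u\mapsto u+2$ preserves (P1)–(P3) and permutes all indices cyclically. It therefore suffices to prove the following lemma.

**Lemma 6.** *Assume (P1)–(P3), with $\xi_N\to\xi\in\mathfrak L$ and $m_{\pm1}(\xi)\ge0$. Then $\rho_1\to I_1$. That is,*
$$\operatorname{Res}_0f_1\psi^*\to-\frac1{2\pi i}\int_{\gamma_{-1}}\phi\phi^*\,du .$$

## 5. Proof of Lemma 6

Below, $N$ is large and constants do not depend on $N$. Vertical lines are taken modulo $2it$.

### Step 1. Contours

Let $s_N\to s$ be the zero of $\omega_{\xi_N}$ near $s$, and put $V=U_{\xi_N}-U_{\xi_N}(s_N)$. Multiplying $E_N$ and all the $f_k$ by one constant does not change $f_k\psi^*$. So we may assume $|F^NE_N|=e^{NV}$.

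Join the arcs of Lemma 3 to their mirror images in $\mathbb R$. The ascending arcs give a closed polygon $A$, oriented counterclockwise, which encloses $0$ and no other integer. The descending arc gives a closed curve $D$ on the torus. It divides the cylinder $|\operatorname{Re}u|<2$ into a left part containing $-1$ and $-r$, and a right part containing $1$ and $r$.

Choose the edges at $s$ in directions in which the second derivative of $U$ is nonzero. Perturb the other vertices so that no edge is vertical and no edge of $A$ is parallel to an edge of $D$. Finally, move the vertices $s,\bar s$ to $s_N,\bar s_N$.

Use Taylor's formula near these two vertices, and $U_{\xi_N}\to U$ elsewhere. For some $\kappa>0$ we get
$$V\le0\ \text{ on }D,\qquad V(u)\ge\kappa\operatorname{dist}(u,\{s_N,\bar s_N\})^2\ \text{ on }A.\tag{7}$$
By (5) and $c\ge0$, we also have $V\le0$ on a fixed neighbourhood of $L_{\pm2}$. Hence
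$$|F^N\psi|\le C\quad\text{on }D\cup L_2\cup L_{-2}.\tag{8}$$
Near $\pm2$, where $\phi$ may have a pole, this follows from the maximum principle in a small disc, since $F^N\psi$ is holomorphic there by (P1).

### Step 2. Gluing

On $|\operatorname{Re}u|<2$, let $\chi$ be the indicator of the part to the left of $D$, and let $\chi_0$ be the indicator of $\operatorname{Re}u<0$. Define
$$G=\begin{cases}F^N(f_1-\chi\psi+\chi_0f_0),&|\operatorname{Re}u|<2,\\-F^Nf_0,&2<\operatorname{Re}u<4,\end{cases}\qquad G(u+6)=-G(u).\tag{9}$$
Then $G(u+2it)=\nu G(u)$, where $\nu=(-1)^N\mu$.

*The function $G$ has no poles.* Near $1$, $-1$ and $3$ it equals $F^Nf_1$, $-F^Nf_{-1}$ and $-F^Nf_0$. In each case the zero of $f_k$ cancels the pole of $F^N$. At the even integers, the zero of $F^N$ cancels the poles of all the $f_k$.

Put $L=L_{-2}\cup L_0\cup L_2$. By (P1), the jumps of $G$ (right value minus left value) are
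$$\Delta G=F^N\psi\ \text{ on }D,\qquad\Delta G=-F^Nf_0\ \text{ on }L_0,\qquad\Delta G=F^N(f_{\pm2}-\psi)\ \text{ on }L_{\pm2}.$$
On $L_{-2}$ we used that $f_0$ has period 6, which holds by (P2).

The key point is that each $f_k$ in these jumps reappears in $G$ three units away, where $|F|$ is inverted. Indeed, on $L_3$, $L_1$ and $L_{-1}$, the function $G$ equals
$$-F^Nf_0,\qquad F^N(f_1-\chi\psi),\qquad-F^N\big(f_{-1}-(1-\chi)\psi\big)$$
respectively. So for $u\in L_k$ with $k\in\{0,\pm2\}$, (3) gives
$$|G(u+3)|=|F(u)|^{-N}\,|f_k(u)-\varepsilon\psi(u)|,$$
where $\varepsilon=\varepsilon(u)\in\{0,1\}$, and $\varepsilon=0$ if $k=0$. Let $\eta=\max_L|F|<1$. Using (8), we obtain
$$|\Delta G(u)|\le\eta^{2N}|G(u+3)|+C\ \text{ on }L,\qquad|\Delta G|\le C\ \text{ on }D.\tag{10}$$

### Step 3. The bound on $G$

Since $|\nu|=1$, the series
$$S(u)=\sum_{n\in\mathbb Z}\frac{(\pi/6)\,\nu^n}{\sin\big(\pi(u+2int)/6\big)}$$
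converges. It satisfies $S(u+6)=-S(u)$ and $S(u+2it)=\nu^{-1}S(u)$. Modulo periods it has one pole, which is simple, at $0$, with residue 1.

Thus $G(u)S(u-v)\,du$ is single-valued on $\widehat{\mathcal R}$. Apply the residue theorem on each component of the complement of $D\cup L$, and add the results. With $d$ the distance on $\widehat{\mathcal R}$, we get
$$|G(v)|=\left|\frac1{2\pi i}\int_{D\cup L}\Delta G(u)\,S(u-v)\,du\right|\le C\int_{D\cup L}\frac{|\Delta G(u)|}{d(u,v)}\,|du| .\tag{11}$$

For $\Gamma=D$ or $L_0$, put
$$\Lambda_\Gamma(v)=\int_\Gamma\frac{|du|}{d(u,v)}\le C\big(1+|\log d(v,\Gamma)|\big).$$
By our choice of edges, $\Lambda_D$ is bounded in $L^1(L+3)$, and $\Lambda_D,\Lambda_{L_0}$ are bounded in $L^2(A)$, uniformly in $N$.

Let $B=\int_L|\Delta G|\,|du|$, which is finite. The lines $L+3$ are at distance 1 from $L$. So (11) gives $|G|\le C(\Lambda_D+B)$ on them. Integrating (10) over $L$ yields
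$$B\le C\eta^{2N}(1+B)+C .$$
Hence $B\le C$. By (11),
$$G\text{ is bounded, uniformly in }N,\text{ on compact subsets of }2<\operatorname{Re}u<4.\tag{12}$$
In particular $G$ is bounded on $L_3$, so $|\Delta G|\le C$ on $L_0$ by (10). Since $A$ stays away from $L_{\pm2}$, (11) now gives $|G|\le C(1+\Lambda_D+\Lambda_{L_0})$ on $A$. Therefore
$$\|G\|_{L^2(A)}\le C.\tag{13}$$

### Step 4. The limit

By (9),
$$2\pi i\operatorname{Res}_0f_1\psi^*=\oint_A\chi\,\phi\phi^*\,du+\oint_AG\,F^{-N}\psi^*\,du-\oint_A\chi_0\,f_0\psi^*\,du .$$

*First term.* By (7), $A$ meets $D$ only at $s_N$ and $\bar s_N$. The part of $A$ to the left of $D$ runs from $s_N$ through $-r$ to $\bar s_N$. So this term tends to $-\int_{\gamma_{-1}}\phi\phi^*\,du$.

*Second term.* On $A$ we have $|F^{-N}\psi^*|\le Ce^{-NV}$. By (7), (13) and Cauchy–Schwarz, this term is $O(N^{-1/4})$.

*Third term.* The function $f_0\psi^*$ is regular at $0$. So it has a primitive $\Psi$ on the strip $|\operatorname{Im}u|<t$ slit along $(-\infty,-1]$ and $[1,\infty)$. The term is a sum of boundedly many differences $\Psi(v)-\Psi(v')$ with $v,v'\in A\cap L_0$.

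By Lemma 3(3) and reflection, the open set
$$\mathcal O=\{u\ne0:\ |\operatorname{Re}u|<1,\ |\operatorname{Im}u|<t,\ U(u+3)>c\}$$
is connected. The points of $A\cap L_0$ approach the finitely many points $w$ where the limiting polygon meets $L_0$. At these points $U(w)\ge c$, so
$$U(w+3)=U(w)-2\log|F(w)|>c .$$
Thus $v$ and $v'$ can be joined by a path of bounded length in a fixed compact subset of $\mathcal O$. On that set,
$$|f_0\psi^*|(u)=|f_0\psi^*|(u+3)=|G\phi^*|(u+3)\,e^{-NV(u+3)} .$$
This is exponentially small by (12). So the third term tends to zero.

This proves Lemma 6 and Proposition 4. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Let $\Theta$ be the matrix differential integrated in Theorem 1. Write $T_{0,j_2}^{-1}=T_{j_2}\cdots T_2\,W^{-1}$. Since $W^{-1}\Pi=\lambda^{-1}\Pi$, Lemma 5 shows that $\Theta$ has poles only at integers.

Expand the polynomials $T_{j_2}\cdots T_2$ and $T_{0,j_1}$ into monomials. The double integral in (1), taken at $o_N+v_1$ and $o_N+v_2$, becomes a fixed finite sum of terms $C'J_N^{a,b}(\xi_N')C''$. Here $C',C''$ are constant matrices and $\xi_N'=\xi_N+O(1/N)$. By Proposition 4, the sum tends to $\frac1{2\pi i}\int_{\gamma_1}\Theta$. This settles the case $3x_1+j_1\le3x_2+j_2$.

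In the other case, the integrand of the single integral in (1) is the sum of $\Theta$ over the three points above $z$. So that term equals $-\operatorname{Res}_{u=1}\Theta$. Adding it changes $\gamma_1$ into $\gamma_0$.

This integrand is also a product of matrices $T_j$ and a power of $z$, so it is regular at $z=-1$. There are three distinct points above $z=-1$, and $\Theta$ is regular at the two other than $u=0$. Hence it is regular at $u=0$ too, and $\gamma_0$ may be replaced by $\gamma_{-1}$. ∎

### Proof of Theorem 2

**(a)** By (1), the expected number of paths through the three vertices $o_N+(0,k)$, $k=0,1,2$, is $\operatorname{Tr}J_N^{0,1}(\xi_N)$. Moving up by $3n$ multiplies the integrand by $(z_2/z_1)^n$. Sum over $n\ge0$ and subtract from $3N$.

**(b)** The height changes by at most one between neighbouring vertices, so we may take $v=0$. Put $H_N(\xi_N)=N^{-1}\mathbb E\,h_N(o_N)$. These functions extend to uniformly bounded, uniformly Lipschitz functions on $\overline{\mathcal H}$. By Arzelà–Ascoli, it suffices to show that every subsequential uniform limit $\widetilde H$ equals $H$ on $\mathfrak L$. The endpoints of the paths give
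$$\widetilde H(1,\xi_2)=3\xi_2,\qquad0\le\xi_2\le1.\tag{14}$$

*The gradients agree.* Differentiating the definition of $H$ gives (2), because $\omega_\xi$ vanishes at $s$ and $\bar s$.

For $H_N$, use (a), cyclicity of the trace, and $W(z_1)-W(z_2)=(z_1-z_2)W'$ with $W'$ constant. With $e_1,e_2$ the standard basis vectors, we get
$$\begin{aligned}N\big[H_N(\xi_N)-H_N(\xi_N-e_1/N)\big]&=-\operatorname{Tr}\big(J_N^{-1,0}(\xi_N)\,W'\big),\\N\big[H_N(\xi_N+e_2/N)-H_N(\xi_N)\big]&=\operatorname{Tr}J_N^{0,1}(\xi_N).\end{aligned}$$
We have $\operatorname{Tr}(\Pi W')=d\lambda/dz$ and $\operatorname{Tr}\Pi=1$. Also, $\gamma_1$ and $\gamma_{-2}$ give the same integrals on $\mathcal R$. So by Proposition 4, the two right-hand sides tend to the components of (2).

This holds along every sequence $\xi_N\to\xi\in\mathfrak L$, so the convergence is locally uniform. Summing along horizontal and vertical segments gives $\nabla\widetilde H=\nabla H$ on $\mathfrak L$.

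*The set $\mathfrak L$ is connected.* For real $\xi\ne0$, the differential $\xi_1\,d\log\lambda-\xi_2\,d\log z$ is nonzero and has at most three poles on $\mathcal R$, all simple. So it has at most three zeros. Two of them lie on $\operatorname{Im}u=t$, at the maximum and minimum of $\xi_1\log|\lambda|-\xi_2\log|z|$ on that line. There is no room for a conjugate pair, so it has no zero in $\Sigma$.

For each $s\in\Sigma$, the real-linear system $\omega_\xi(s)=0$ therefore has a unique solution $\xi(s)\in\mathbb R^2$, continuous in $s$. The connected set $\xi(\Sigma)$ contains $\mathfrak L$, which is nonempty under the hypothesis of (b). It misses $\partial\mathcal H$ by §3. So it lies in $\mathcal H$ and equals $\mathfrak L$. Hence $\widetilde H-H$ is constant on $\mathfrak L$.

*The constant is zero.* Let $s\to0$ in $\Sigma$, put $\xi=\xi(s)$, and write
$$\omega_\xi=\Big(\frac{3(1-\xi_1)}u+g_\xi(u)\Big)du .$$
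Near $0$, the function $g_\xi$ is bounded uniformly in $\xi\in\mathcal H$. So $\omega_\xi(s)=0$ forces $1-\xi_1=O(|s|)$.

The function $g_\xi$ is real on $\mathbb R$. Its only pole in $[-\frac32,0]$ is at $-1$, with residue $3(\xi_1-\xi_2-1)$. Therefore
$$H(\xi)=\frac1\pi\operatorname{Im}\int_{-3/2}^s\omega_\xi=3(1-\xi_1+\xi_2)+O(|s|)=3\xi_2+o(1).$$
By (14) and continuity, $\widetilde H(\xi)=3\xi_2+o(1)$ as well. So $\widetilde H=H$ on $\mathfrak L$. ∎
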